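\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gb}{\bar{\mathfrak{g}}}
\newcommand{\sm}{\preceq_{\rm sm}}

\begin{document}
\title[On tensor product embeddings in affine type]{On tensor product embeddings for affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectured embeddings between tensor products of two integrable highest weight modules, up to finitely many irreducible summands, for every untwisted affine Lie algebra. The result holds along the small order of Goertzen and Jeralds, and the depth of the possible exceptions is bounded by a polynomial in the level. The summands of small depth are not treated. The main step is an inequality for quantum dimensions. We also determine exactly when one such tensor product embeds into another after a shift by the null root.
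\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L(\lambda)$ denote the irreducible integrable module of highest weight $\lambda$ over a symmetrizable Kac--Moody algebra $\g$. Among the tensor products $L(\lambda)\otimes L(\mu)$ with a fixed sum $\lambda+\mu$, those with more evenly balanced factors are expected to be larger. For $\mathfrak{sl}_n$, this was made precise by a conjecture of Lam, Postnikov and Pylyavskyy (see \cite{LPP, DoPy}). Dobrovolska and Pylyavskyy \cite{DoPy} proved the resulting containment of supports, and Speyer \cite{Spey} recently proved the full statement. Chari, Fourier and Sagaki \cite{CFS} extended the conjecture to all finite-dimensional simple Lie algebras and proved the corresponding inequality of dimensions; see \cite{BaKu} for results in rank two.

For dominant integral weights with $\lambda+\mu=\lambda'+\mu'$, we write $(\lambda,\mu)\preceq(\lambda',\mu')$ if
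\begin{equation}\label{order}
\min\{\lambda(H),\mu(H)\}\leq \min\{\lambda'(H),\mu'(H)\}
\end{equation}
holds for every positive real coroot $H$. The Kac--Moody version of the conjecture was stated by Goertzen and Jeralds, to whom we refer for its history.

\begin{conj}[Conjecture 1.1 of \cite{GoJe}]\label{conj}
If $(\lambda,\mu)\preceq(\lambda',\mu')$, then the $\g$-module $L(\lambda)\otimes L(\mu)$ embeds into $L(\lambda')\otimes L(\mu')$.
\end{conj}

\noindent Building on the work of Brown and Kumar \cite{BrKu}, they proved the containment of supports for $\widehat{\mathfrak{sl}}_2$. For affine $\g$, they also introduced the \textit{small order} $\sm$, in which \eqref{order} is required only for finitely many $H$ (see Definition \ref{defsmall}). They asked whether this weaker hypothesis already yields an embedding \cite[Question 3.13]{GoJe}.

From now on, $\g$ is an untwisted affine Lie algebra with null root $\delta$ and root lattice $Q$. Let $P_k$ be the finite set of dominant integral weights of level $k$ and degree zero. If one of $\lambda,\mu$ has level zero, then $L(\lambda)\otimes L(\mu)=L(\lambda+\mu)$ and there is nothing to prove. We therefore always take
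$$\lambda\in P_k,\quad \mu\in P_l,\quad \lambda'\in P_{k'},\quad \mu'\in P_{l'}\qquad\mbox{with } k,l,k',l'\geq 1,$$
and set $m=k+l$. In the decomposition
$$L(\lambda)\otimes L(\mu)=\bigoplus_{n\geq 0}\bigoplus_{\nu\in P_m}L(\nu-n\delta)^{\oplus N_{\lambda,\mu}^{\nu,n}},$$
the integer $n$ is called the \textit{depth}. The multiplicities are finite, and they vanish unless $\lambda+\mu-\nu\in Q$. Our main result compares them in all untwisted types.

\begin{thm}\label{main}
There is a constant $C$, depending only on $\g$, with the following property. Suppose that $(\lambda,\mu)\sm(\lambda',\mu')$ and $\{\lambda,\mu\}\neq\{\lambda',\mu'\}$. Then for every $\nu\in P_m$ with $\lambda+\mu-\nu\in Q$, we have
$$0<N_{\lambda,\mu}^{\nu,n}<N_{\lambda',\mu'}^{\nu,n}\qquad\mbox{for all } n\geq Cm^{10}.$$
In particular, $L(\lambda)\otimes L(\mu)$ embeds into $L(\lambda')\otimes L(\mu')$ after the removal of a direct summand of finite length.
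\end{thm}

\begin{remark}
Theorem \ref{main} settles Conjecture \ref{conj} and \cite[Question 3.13]{GoJe} for untwisted affine algebras only up to finitely many multiplicities for each pair of tensor products. We do not prove the remaining inequalities. Those of depth zero include the conjecture of \cite{CFS} for two factors in finite type.
\end{remark}

Let $\gb$ be the underlying simple Lie algebra, with positive roots $R^+$, Weyl vector $\bar\rho$ and dual Coxeter number $h$. The quantum dimension of $\lambda\in P_k$ is
$$D(\lambda)=\prod_{\alpha\in R^+}\frac{\sin\big(\pi(\bar\lambda+\bar\rho|\alpha)/(k+h)\big)}{\sin\big(\pi(\bar\rho|\alpha)/(k+h)\big)},$$
where $\bar\lambda$ is the finite part of $\lambda$. When the two pairs have the same levels, the multiplicities in Theorem \ref{main} grow at the same rate, and their ratio tends to a ratio of quantum dimensions. The key to this case is the following.

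\begin{thm}\label{qdim}
Suppose that $(\lambda,\mu)\sm(\lambda',\mu')$, $\{\lambda,\mu\}\neq\{\lambda',\mu'\}$ and $\{k,l\}=\{k',l'\}$. Then for a constant $c>0$ depending only on $\g$, we have
$$\log\frac{D(\lambda')D(\mu')}{D(\lambda)D(\mu)}\geq c\,m^{-4}.$$
\end{thm}

\noindent The dimension inequality of \cite{CFS} can be checked one root at a time. This is impossible for the small order outside the simply laced types, since a short root may contribute with the wrong sign (see Example \ref{exG2}). We handle the short roots in groups in section 3.2.

Goertzen and Jeralds also asked for a criterion that decides, for arbitrary pairs with the same sum, whether an embedding exists \cite[Question 3.1]{GoJe}. We give a complete answer once a shift by the one-dimensional module $L(s\delta)$ is allowed.

\begin{thm}\label{shift}
Suppose that $\lambda+\mu=\lambda'+\mu'$. The following are equivalent.
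\begin{enumerate}
\item $L(\lambda)\otimes L(\mu)$ embeds into $L(\lambda')\otimes L(\mu')\otimes L(s\delta)$ for some integer $s$.
\item Such an embedding exists for all sufficiently large integers $s$.
\item Either $kl<k'l'$, or $kl=k'l'$ and $D(\lambda)D(\mu)\leq D(\lambda')D(\mu')$.
\end{enumerate}
\end{thm}

\begin{remark}
For fixed weights, the leading asymptotics of $N_{\lambda,\mu}^{\nu,n}$ are due to Kac and Wakimoto \cite[section 2.7]{KaWa}. Both the depth bound in Theorem \ref{main} and the case of equality in Theorem \ref{shift} require an error term. We supply one, uniform in the weights, in \textbf{Proposition \ref{asymp}}.
\end{remark}

Section 2 collects the facts we need on weights and characters. Theorem \ref{qdim} is proved in section 3, and the asymptotic formula in section 4. These two sections are independent of each other. They are combined in section 5 to prove Theorems \ref{main} and \ref{shift}.

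\section{Integrable modules of affine Lie algebras}

Our general reference for this section is \cite{Kac}. Unless stated otherwise, the constants implied by $O(\cdot)$ and $\gg$ depend only on $\g$.

\subsection*{Weights and the small order}
Let $\theta$ be the highest root of $\gb$, and normalize the invariant form by $(\theta|\theta)=2$. In the simply laced types, all roots are regarded as long. A weight $\zeta=\bar\zeta+k\Lambda_0+s\delta$ has finite part $\bar\zeta$, level $k=(\zeta|\delta)$ and degree $s$. We set $\rho=\bar\rho+h\Lambda_0$. For a real root $\beta$, we have $\zeta(\beta^\vee)=2(\zeta|\beta)/(\beta|\beta)$, where $(\beta|\beta)\in\{2,1,2/3\}$. The canonical central element is $K=\alpha_0^\vee+\theta^\vee$. We write $H\leq H'$ if $H'-H$ is a nonnegative integral combination of simple coroots.

\begin{defn}[Definition 3.11 of \cite{GoJe}]\label{defsmall}
{\upshape The \textit{small elements} are $K$ and the positive real coroots $\beta^\vee\leq K$. We write $(\lambda,\mu)\sm(\lambda',\mu')$ if $\lambda+\mu=\lambda'+\mu'$ and \eqref{order} holds for all small elements $H$.}
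\end{defn}

Given $\lambda+\mu=\lambda'+\mu'$, we set $a=\lambda-\lambda'$ and $b=\lambda'-\mu$, so that
\begin{equation}\label{ab}
\mu'=\mu+a,\qquad \lambda'=\mu+b,\qquad \lambda=\mu+a+b.
\end{equation}
For two numbers with a fixed sum, the minimum increases with the product. Since $\lambda'(H)\mu'(H)-\lambda(H)\mu(H)=a(H)b(H)$, condition \eqref{order} is equivalent to
\begin{equation}\label{orderab}
a(H)b(H)\geq 0.
\end{equation}
Taking $H=\theta^\vee+nK$ with $n\to\infty$, we see that $\preceq$ implies $\sm$.

\begin{lemma}\label{longsmall}
If $\alpha\in R^+$ is long, then $\alpha^\vee$ and $(\delta-\alpha)^\vee$ are small.
\end{lemma}
\begin{proof}
The dominant element in the Weyl group orbit of $\alpha^\vee$ is $\theta^\vee$, so $\alpha^\vee\leq\theta^\vee\leq K$. Moreover, $(\delta-\alpha)^\vee=K-\alpha^\vee$.
\end{proof}

\subsection*{Modular transformations}
For $\sigma\in P_k$, we set
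$$h_\sigma=\frac{(\bar\sigma|\bar\sigma+2\bar\rho)}{2(k+h)},\qquad c_k=\frac{k\dim\gb}{k+h}.$$
Let $q=e^{2\pi i\tau}$ with ${\rm Im}\,\tau>0$, and let $z$ lie in the Cartan subalgebra of $\gb$. The normalized character of $L(\sigma)$ is
$$\chi_\sigma(\tau,z)=q^{h_\sigma-c_k/24}\sum_{\bar\zeta,\,n}\dim L(\sigma)_{\bar\zeta+k\Lambda_0-n\delta}\;e^{2\pi i\bar\zeta(z)}q^n.$$
For fixed $\tau$, the functions $\chi_\sigma(\tau,\cdot)$ with $\sigma\in P_k$ are linearly independent.

\begin{prop}[\cite{KaPe}; section 13.8 of \cite{Kac}]\label{KP}
There is a unitary matrix $(S_{\sigma,\sigma'})_{\sigma,\sigma'\in P_k}$ such that
$$\chi_\sigma(-1/\tau,z/\tau)=e^{\pi ik(z|z)/\tau}\sum_{\sigma'\in P_k}S_{\sigma,\sigma'}\chi_{\sigma'}(\tau,z).$$
Let $\bar P$ be the weight lattice of $\gb$ and $M$ the lattice spanned by its long roots. Then
$$S_\sigma:=S_{\sigma,k\Lambda_0}=|\bar P/(k+h)M|^{-1/2}\prod_{\alpha\in R^+}2\sin\frac{\pi(\bar\sigma+\bar\rho|\alpha)}{k+h}.$$
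\end{prop}

\noindent In particular, $D(\sigma)=S_\sigma/S_{k\Lambda_0}$.

Let $J$ consist of $0$ and the nodes whose simple roots have coefficient one in $\theta$. The fundamental weights $\Lambda_j$ with $j\in J$ have level one. Their finite parts are $0$ and the minuscule coweights, that is, exactly the vectors $x$ with $(x|\alpha)\in\{0,1\}$ for all $\alpha\in R^+$. The symmetries of the affine Dynkin diagram give the following formula (see \cite[section 2.2]{KaWa} or \cite[section 14.6]{DMS}):
\begin{equation}\label{current}
S_{\sigma,k\Lambda_j}=e^{-2\pi i(\bar\sigma|\bar\Lambda_j)}S_\sigma\qquad\mbox{for }\sigma\in P_k,\ j\in J.
\end{equation}

\section{An inequality for quantum dimensions}

Throughout sections 3.1--3.3, we assume the hypotheses of Theorem \ref{qdim}. Interchanging $\lambda'$ and $\mu'$ if necessary, we take $k'=k$ and $l'=l$. Then the weights $a,b$ in \eqref{ab} are both nonzero, and $a$ has level zero. We denote the level of $b$ by $b_0$.

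\subsection{An integral formula}
For $\alpha\in R^+$, we set $a_\alpha=(a|\alpha)$ and
$$U_\alpha=(a|\alpha)(b|\alpha),\qquad V_\alpha=(a|\delta-\alpha)(b|\delta-\alpha)=U_\alpha-b_0a_\alpha.$$
By \eqref{orderab} and Lemma \ref{longsmall}, we have
\begin{equation}\label{longpos}
U_\alpha\geq 0\quad\mbox{and}\quad V_\alpha\geq 0\qquad\mbox{for all long }\alpha\in R^+.
\end{equation}
We will use the following two functions on the interval $(0,1)$:
$$w(x)=\frac{1}{\sin^2\pi x},\qquad p(x)=\frac{x}{\sin^2\pi x}-\frac{\cot\pi x}{\pi}.$$

\begin{lemma}\label{pw}
We have $p(x)+p(1-x)=w(x)$, $p'(x)\geq 2/3$ and $p(x)\geq 2x/3$. If $0<y<x<1-y$, then
$$w(y)-w(x)\geq \sin\pi(x+y)\,\sin\pi(x-y)>0.$$
\end{lemma}
\begin{proof}
The first identity is immediate. With $t=\pi x$, we have $p'(x)=2(1-t\cot t)/\sin^2t$. The Taylor series of $1-t\cot t$ has nonnegative coefficients and begins with $t^2/3$. Hence $p'\geq 2/3$, and the bound for $p$ follows from $p(0^+)=0$. The last claim follows from $\sin^2\pi x-\sin^2\pi y=\sin\pi(x+y)\sin\pi(x-y)$.
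\end{proof}

For $0\leq s,t\leq 1$, let $\zeta=\mu+\rho+sa+tb$ and $x_\alpha=(\zeta|\alpha)/(\zeta|\delta)$. By \eqref{ab}, $\zeta-\rho$ is a convex combination of $\lambda,\mu,\lambda',\mu'$. Thus $(\zeta|\delta)\leq m+h$, and $(\zeta|\beta)\geq(\rho|\beta)\geq 1/3$ for every positive real root $\beta$. Applying this to $\alpha$ and $\delta-\alpha$, we obtain
\begin{equation}\label{eps}
\varepsilon\leq x_\alpha\leq 1-\varepsilon\quad\mbox{for all }\alpha\in R^+,\qquad\mbox{where }\varepsilon=\frac{1}{3(m+h)}.
\end{equation}
We define
$$T_\alpha=w(x_\alpha)U_\alpha-b_0\,p(x_\alpha)a_\alpha=p(1-x_\alpha)U_\alpha+p(x_\alpha)V_\alpha.$$

\begin{lemma}\label{integral}
We have
$$\log\frac{D(\lambda')D(\mu')}{D(\lambda)D(\mu)}=\int_0^1\!\!\int_0^1\frac{\pi^2}{(\zeta|\delta)^2}\sum_{\alpha\in R^+}T_\alpha\;ds\,dt.$$
\end{lemma}
\begin{proof}
Let $F(s,t)=\sum_{\alpha\in R^+}\log\sin\pi x_\alpha$. Since $k=k'$ and $l=l'$, the denominators of the quantum dimensions cancel. The left hand side therefore equals
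$$F(0,1)+F(1,0)-F(1,1)-F(0,0)=-\int_0^1\!\!\int_0^1\partial_t\partial_sF\,ds\,dt.$$
Write $r=(\zeta|\delta)$. Then $\partial_sr=0$, $\partial_tr=b_0$, $\partial_sx_\alpha=a_\alpha/r$ and $\partial_tx_\alpha=((b|\alpha)-b_0x_\alpha)/r$. Hence $\partial_sF=(\pi/r)\sum_\alpha a_\alpha\cot\pi x_\alpha$, and
$$-\partial_t\partial_sF=\frac{\pi^2}{r^2}\sum_\alpha a_\alpha\Big(\frac{(b|\alpha)-b_0x_\alpha}{\sin^2\pi x_\alpha}+\frac{b_0\cot\pi x_\alpha}{\pi}\Big)=\frac{\pi^2}{r^2}\sum_\alpha T_\alpha.$$
This proves the formula.
\end{proof}

\subsection{Contribution of the short roots}
Assume first that $\gb$ is of type $B$, $C$ or $F_4$. By a \textit{frame} we mean a sequence $\gamma_1,\dots,\gamma_f$ of short positive roots with $f\geq 2$, such that $\gamma_i+\gamma_j$ and $\gamma_i-\gamma_j$ are long positive roots whenever $i<j$. The short positive roots are partitioned into frames, described in the usual coordinates as follows.
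\begin{itemize}
\item In type $B$, there is one frame, formed by the roots $e_i$.
\item In type $C$, the frames are the pairs $(e_i+e_j,\,e_i-e_j)$ with $i<j$.
\item In type $F_4$, there are three frames with $f=4$. They consist of the positive roots among the $\pm e_i$, among the $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs, and among those with an odd number.
\end{itemize}

\begin{prop}\label{frame}
For every frame, we have $U_{\gamma_f}\geq 0$ and
$$T_{\gamma_1}+\cdots+T_{\gamma_f}\geq \varepsilon^2\,U_{\gamma_f}.$$
\end{prop}
\begin{proof}
We abbreviate the subscript $\gamma_i$ to $i$. For $j\geq 2$, we have
$$\gamma_j^\vee=(\gamma_1+\gamma_j)^\vee-(\gamma_1-\gamma_j)^\vee\leq K$$
by Lemma \ref{longsmall}. Hence $U_j\geq 0$ for $j\geq 2$. For $i<j$, bilinearity gives
\begin{equation}\label{par}
\begin{split}
U_{\gamma_i+\gamma_j}+U_{\gamma_i-\gamma_j}&=2(U_i+U_j),\\
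V_{\gamma_i+\gamma_j}+V_{\gamma_i-\gamma_j}&=2(V_i+U_j),\\
V_{\gamma_i+\gamma_j}+U_{\gamma_i-\gamma_j}&=U_i+V_i+U_j+V_j.
\end{split}
\end{equation}
All three quantities are nonnegative by \eqref{longpos}. Summing the third over all $i<j$, we obtain $\sum_i(U_i+V_i)\geq 0$. It therefore suffices to prove the inequality with each $T_i$ replaced by
$$\tilde T_i=T_i-p(x_f)(U_i+V_i).$$

Let $i<f$ be odd and $j=i+1$. Since $\gamma_i\pm\gamma_j\in R^+$, both $x_i\pm x_j$ lie in $[\varepsilon,1-\varepsilon]$ by \eqref{eps}. In particular, $x_f\leq x_j<x_i<1-x_j$. Comparing the coefficients of $U_i,V_i,U_j,V_j$, we find
\begin{align*}
\tilde T_i+\tilde T_j={}&\big(p(x_j)-p(x_f)\big)(U_i+V_i+U_j+V_j)+\big(p(1-x_i)-p(x_j)\big)(U_i+U_j)\\
&+\big(p(x_i)-p(x_j)\big)(V_i+U_j)+\big(w(x_j)-w(x_i)\big)U_j.
\end{align*}
By Lemma \ref{pw}, the first three terms are nonnegative, and the last one is at least $\sin^2(\pi\varepsilon)U_j\geq\varepsilon^2U_j\geq 0$. This finishes the proof when $f$ is even.

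When $f$ is odd, the only remaining term is $\tilde T_f=\big(p(1-x_f)-p(x_f)\big)U_f$. We have $1-2x_f=(1-x_1-x_f)+(x_1-x_f)\geq 2\varepsilon$. By Lemma \ref{pw}, it follows that $\tilde T_f\geq\frac43\varepsilon U_f\geq\varepsilon^2U_f$.
\end{proof}

Now assume that $\gb$ is of type $G_2$. We denote its short positive roots by $\gamma_1,\gamma_2$ and $\gamma_3=\gamma_1+\gamma_2$, where $\gamma_1$ is simple. The long positive roots are
$$\beta_1=\gamma_2+\gamma_3,\qquad\beta_2=\gamma_1+\gamma_3,\qquad\beta_3=\gamma_2-\gamma_1.$$
By bilinearity, we have
\begin{equation}\label{parG2}
U_{\beta_i}=2(U_{\gamma_1}+U_{\gamma_2}+U_{\gamma_3})-3U_{\gamma_i}\qquad\mbox{for } i=1,2,3.
\end{equation}

\begin{prop}\label{G2}
In type $G_2$, we have $U_{\gamma_1}\geq 0$ and $T_{\gamma_1}+T_{\gamma_2}+T_{\gamma_3}\geq\varepsilon^2U_{\gamma_1}$.
\end{prop}
\begin{proof}
Simple coroots are small, so $U_{\gamma_1}\geq 0$. Write $x_i=x_{\gamma_i}$, $w_i=w(x_i)$ and $p_i=p(x_i)$. We have $x_1<x_2<x_3<1-x_2$. By Lemma \ref{pw} and \eqref{eps},
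$$w_1-w_2\geq\varepsilon^2,\qquad w_2>w_3,\qquad 0<p_1<p_2<w_2,\qquad p_2+p_3<w_3.$$
The last inequality holds because $p_2<p(1-x_3)$. We define
\begin{gather*}
u_1=u_2=\frac{w_2+2w_3}{9},\qquad u_3=\frac{4w_2-w_3}{9},\\
v_1=\frac{p_2+p_3}{3},\qquad v_2=\frac{p_1+p_3}{3},\qquad v_3=\frac{p_2-p_1}{3}.
\end{gather*}
Then $0<v_2<v_1<w_3/3<u_1=u_2$ and $0<v_3<w_2/3<u_3$. Using \eqref{parG2} for the first identity, we find
$$\sum_iu_iU_{\beta_i}=w_2U_{\gamma_1}+w_2U_{\gamma_2}+w_3U_{\gamma_3},\qquad \sum_iv_i\beta_i=\sum_ip_i\gamma_i.$$
Since $T_{\gamma_i}=w_iU_{\gamma_i}-b_0p_ia_{\gamma_i}$, we conclude that
$$\sum_iT_{\gamma_i}=(w_1-w_2)U_{\gamma_1}+\sum_i\big((u_i-v_i)U_{\beta_i}+v_iV_{\beta_i}\big).$$
The statement now follows from \eqref{longpos}.
\end{proof}

\subsection{Proof of Theorem \ref{qdim}}
Let $\Gamma$ be the set of the last members of the frames in types $B$, $C$, $F_4$. Let $\Gamma=\{\gamma_1\}$ in type $G_2$, and $\Gamma=\emptyset$ in the simply laced types. Every term of
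$$\Sigma=\sum_{\alpha\in R^+\ {\rm long}}(U_\alpha+V_\alpha)+\sum_{\gamma\in\Gamma}U_\gamma$$
is a nonnegative element of $\frac1{36}\mathbb{Z}$.

\begin{lemma}\label{strict}
We have $\Sigma\geq 1/36$.
\end{lemma}
\begin{proof}
Otherwise all terms vanish. Then $b_0a_\alpha=0$ for every long root $\alpha$. The long roots span and $\bar a\neq 0$, so $b_0=0$ and hence $\bar b\neq 0$. Moreover, $U_\alpha=0$ for all $\alpha\in R^+$, by the first line of \eqref{par} or by \eqref{parG2}.

Choose a shortest path in the Dynkin diagram of $\gb$ from a node $i$ with $(a|\alpha_i)\neq 0$ to a node $j$ with $(b|\alpha_j)\neq 0$, allowing $i=j$. The sum $\alpha$ of the simple roots on this path is a root. By minimality, $U_\alpha=(a|\alpha_i)(b|\alpha_j)\neq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qdim}]
For long $\alpha$, we have $T_\alpha\geq\frac23\varepsilon(U_\alpha+V_\alpha)\geq\varepsilon^2(U_\alpha+V_\alpha)$ by \eqref{longpos}, \eqref{eps} and Lemma \ref{pw}. Together with Propositions \ref{frame} and \ref{G2}, this gives $\sum_{\alpha\in R^+}T_\alpha\geq\varepsilon^2\Sigma$. By Lemma \ref{strict}, the integrand in Lemma \ref{integral} is at least $\pi^2/\big(324(m+h)^4\big)$.
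\end{proof}

\subsection{A consequence in finite type}
The dimension inequality of \cite{CFS} holds under a weaker hypothesis.

\begin{cor}
Let $\bar\lambda,\bar\mu,\bar\lambda',\bar\mu'$ be dominant integral weights of $\gb$ with $\bar\lambda+\bar\mu=\bar\lambda'+\bar\mu'$. If they satisfy \eqref{order} for all positive coroots $H\leq\theta^\vee$, then the corresponding irreducible $\gb$-modules satisfy
$$\dim V(\bar\lambda)\dim V(\bar\mu)\leq\dim V(\bar\lambda')\dim V(\bar\mu').$$
\end{cor}
\begin{proof}
Lift all four weights to the same large level $k$. Then $a(K)=b(K)=0$. Every small element other than $K$ is of the form $H$ or $K-H$ for a positive coroot $H\leq\theta^\vee$ of $\gb$. Thus \eqref{orderab} holds for all small elements. We apply Theorem \ref{qdim} and let $k\to\infty$.
\end{proof}

\begin{example}\label{exG2}{\upshape
In type $G_2$, let $\omega_1,\omega_2$ be the highest weights of the modules of dimensions $7$ and $14$. Take four weights of the same level $k\geq 3$ with
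$$\bar\lambda=3\omega_1,\qquad\bar\mu=\omega_2,\qquad\bar\lambda'=2\omega_1,\qquad\bar\mu'=\omega_1+\omega_2.$$
On the coroots of $\gamma_1,\gamma_2,\gamma_3,\beta_1,\beta_2,\beta_3$, the product $a(H)b(H)$ takes the values $2,-1,2,0,1,0$ respectively. Since $\gamma_2^\vee$ is not small, we have $(\lambda,\mu)\sm(\lambda',\mu')$ but $(\lambda,\mu)\not\preceq(\lambda',\mu')$. Here $T_{\gamma_2}<0$. The ratio in Theorem \ref{qdim} tends to $(27\cdot 64)/(77\cdot 14)$ as $k\to\infty$.}
\end{example}

\section{Asymptotics of tensor product multiplicities}

In this section we fix $k,l\geq 1$, and set
$$\kappa=\kappa(k,l)=\frac{c_k+c_l-c_m}{24}.$$
The function $k\mapsto c_k$ is increasing, strictly concave and bounded, with $c_0=0$. Hence $\kappa$ increases in each of $k$ and $l$, and lies between two positive constants depending only on $\g$. Our goal is the following refinement of the formula in \cite[section 2.7]{KaWa}.

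\begin{prop}\label{asymp}
There is a constant $C_0$, depending only on $\g$, with the following property. Let $\lambda\in P_k$, $\mu\in P_l$ and $\nu\in P_m$ with $\lambda+\mu-\nu\in Q$, and set $A=|J|\,S_\lambda S_\mu S_\nu$. For all $n\geq C_0m^8$, we have
$$N_{\lambda,\mu}^{\nu,n}=\frac{A\,\kappa^{1/4}}{\sqrt2\;n^{3/4}}\;e^{4\pi\sqrt{\kappa n}}\Big(1+O\Big(\frac{m}{\sqrt n}\Big)\Big).$$
\end{prop}

\noindent Each sine in Proposition \ref{KP} is $\gg m^{-1}$ at the levels $k$, $l$ and $m$. Therefore
\begin{equation}\label{Abound}
m^{-O(1)}\leq A\leq |J|.
\end{equation}

\subsection{Branching functions}
For $\sigma\in P_k$, $\sigma'\in P_l$ and $\eta\in P_m$, we set
$$B_{\sigma,\sigma'}^{\eta}(\tau)=\sum_{n\geq 0}N_{\sigma,\sigma'}^{\eta,n}\,q^{E-\kappa},\qquad\mbox{where }E=E(\sigma,\sigma',\eta,n)=h_\sigma+h_{\sigma'}-h_\eta+n.$$
Then $\chi_\sigma\chi_{\sigma'}=\sum_\eta B_{\sigma,\sigma'}^\eta\chi_\eta$. By Proposition \ref{KP} and the linear independence of the characters, we have
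\begin{equation}\label{Btrans}
B_{\lambda,\mu}^\nu(\tau)=\sum_{\sigma,\sigma',\eta}S_{\lambda,\sigma}S_{\mu,\sigma'}\overline{S_{\nu,\eta}}\;B_{\sigma,\sigma'}^\eta(-1/\tau).
\end{equation}
Thus the vector $B(\tau)$ of all branching functions transforms by a unitary matrix under $\tau\mapsto-1/\tau$. The same clearly holds under $\tau\mapsto\tau+1$. Consequently, its Hermitian norm $\|B(\tau)\|$ is invariant under $SL_2(\mathbb{Z})$.

The next lemma goes back to \cite[section 2.7]{KaWa}. We include a proof.

\begin{lemma}\label{lowest}
If $N_{\sigma,\sigma'}^{\eta,n}\neq 0$, then $E\geq 0$. Equality holds exactly when $n=0$ and $(\sigma,\sigma',\eta)=(k\Lambda_j,l\Lambda_j,m\Lambda_j)$ for some $j\in J$. In these cases $N_{\sigma,\sigma'}^{\eta,0}=1$.
\end{lemma}
\begin{proof}
The difference $\beta=\sigma+\sigma'-(\eta-n\delta)$ is a nonnegative combination of simple roots. Hence
$$h_{\sigma+\sigma'}-h_\eta+n=\frac{(\beta\,|\,\sigma+\sigma'+\eta+2\rho)}{2(m+h)}\geq 0.$$
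Equality holds only for $\beta=0$, where the multiplicity is one.

It remains to study $h_\sigma+h_{\sigma'}-h_{\sigma+\sigma'}$. Since $\sum_{\alpha\in R^+}(x|\alpha)^2=h(x|x)$, we have
$$\phi(x):=2(x|\bar\rho)-h(x|x)=\sum_{\alpha\in R^+}(x|\alpha)\big(1-(x|\alpha)\big).$$
Thus $\phi\geq 0$ on the fundamental alcove, and its zeros there are the $\bar\Lambda_j$ with $j\in J$. The points $x=\bar\sigma/k$, $y=\bar\sigma'/l$ and $z=(kx+ly)/m$ lie in this alcove. We have $2h_\sigma=k(x|x)+\frac{k}{k+h}\phi(x)$, and likewise for $\sigma'$ and $\sigma+\sigma'$. Set
$$\Delta=k(x|x)+l(y|y)-m(z|z)=\frac{kl}{m}(x-y|x-y).$$
Then $m\phi(z)=k\phi(x)+l\phi(y)+h\Delta$, and we obtain
$$2(h_\sigma+h_{\sigma'}-h_{\sigma+\sigma'})=\frac{1}{m+h}\Big(m\Delta+\frac{kl}{k+h}\phi(x)+\frac{kl}{l+h}\phi(y)\Big).$$
This is nonnegative, and it vanishes if and only if $x=y=\bar\Lambda_j$ for some $j\in J$.
\end{proof}

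The numbers $E$ are rational, with a common denominator of size $O(m^3)$. We may therefore fix $\epsilon_0\gg m^{-3}$ with $\epsilon_0\leq\min\{1,\kappa/2\}$, such that every positive $E$ is at least $\epsilon_0$.

\begin{lemma}\label{tail}
Let $Y={\rm Im}\,\tau\geq 1/2$. Then $\|B(\tau)\|\leq e^{O(m)}e^{2\pi\kappa Y}$. The absolute values of all terms with $E>0$, in all the series $B_{\sigma,\sigma'}^\eta(\tau)$, sum to at most $e^{O(m)}e^{2\pi(\kappa-\epsilon_0)Y}$.
\end{lemma}
\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $N_{\sigma,\sigma'}^{\eta,n}$ is at most the coefficient of $q^n$ in
$$\dim V(\bar\sigma)\dim V(\bar\sigma')\prod_{j\geq 1}(1-q^j)^{-2\dim\gb}.$$
The two dimensions and the number of triples $(\sigma,\sigma',\eta)$ are polynomially bounded in $m$. Moreover, $E=n+O(m)$. Hence
$$\sum_{\sigma,\sigma',\eta,n}N_{\sigma,\sigma'}^{\eta,n}e^{-\pi E}\leq e^{O(m)}.$$
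Both claims now follow from Lemma \ref{lowest} and $|q^{E-\kappa}|=e^{2\pi\kappa Y}e^{-\pi E}e^{-2\pi E(Y-1/2)}$.
\end{proof}

\subsection{Proof of Proposition \ref{asymp}}
We use the circle method of Hardy and Ramanujan \cite{HaRa} with a single major arc, as in \cite{Wrig}. Set
$$\tilde n=E(\lambda,\mu,\nu,n)-\kappa=n+O(m),\qquad y=\sqrt{\kappa/\tilde n},\qquad X=4\pi\sqrt{\kappa\tilde n}=4\pi\kappa/y.$$
For $C_0$ large, we have $\tilde n\geq n/2$ and $y<1/2$. With $\tau=x+iy$,
\begin{equation}\label{cauchy}
N_{\lambda,\mu}^{\nu,n}=\int_{-1/2}^{1/2}B_{\lambda,\mu}^\nu(\tau)e^{-2\pi i\tilde n\tau}dx,\qquad\mbox{and}\qquad|e^{-2\pi i\tilde n\tau}|=e^{X/2}.
\end{equation}

Assume $y\leq|x|\leq 1/2$ first. Choose an element of $SL_2(\mathbb{Z})$, with bottom row $(c,d)$, that moves $\tau$ into the standard fundamental domain. The image has imaginary part $Y=y/|c\tau+d|^2\geq 1/2$, which forces $c\neq 0$. If $|c|\geq 2$, then $|c\tau+d|^2\geq 4y^2$. If $|c|=1$, then $|c\tau+d|^2\geq x^2+y^2\geq 2y^2$. In both cases $Y\leq 1/(2y)$. By the invariance of $\|B\|$ and Lemma \ref{tail}, we obtain
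$$|B_{\lambda,\mu}^\nu(\tau)|\leq e^{O(m)}e^{\pi\kappa/y}\leq e^{O(m)}e^{2\pi(\kappa-\epsilon_0)/y}.$$

Next assume $|x|\leq y$, so that $1/(2y)\leq{\rm Im}(-1/\tau)\leq 1/y$. By Lemma \ref{lowest} and \eqref{current}, the terms with $E=0$ on the right hand side of \eqref{Btrans} sum to
$$S_\lambda S_\mu S_\nu\sum_{j\in J}e^{-2\pi i(\bar\lambda+\bar\mu-\bar\nu|\bar\Lambda_j)}\,e^{2\pi i\kappa/\tau}=A\,e^{2\pi i\kappa/\tau}.$$
Here we used that $\bar\lambda+\bar\mu-\bar\nu$ lies in the root lattice of $\gb$. By Lemma \ref{tail}, the other terms sum to at most $e^{O(m)}e^{2\pi(\kappa-\epsilon_0)/y}$ in absolute value.

For $\tau=y(t+i)$, a direct calculation gives
$$\frac{2\pi i\kappa}{\tau}-2\pi i\tilde n\tau=X-\frac X2\cdot\frac{t^2}{1-it}.$$
Inserting both estimates into \eqref{cauchy}, we find
$$N_{\lambda,\mu}^{\nu,n}=A\,y\,e^X\int_{-1}^1\exp\Big(-\frac X2\cdot\frac{t^2}{1-it}\Big)dt+\mathcal{R},\qquad|\mathcal{R}|\leq e^{O(m)}e^{X-2\pi\epsilon_0/y}.$$
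The real part of $t^2/(1-it)$ is $t^2/(1+t^2)$. By Laplace's method, the integral equals $\sqrt{2\pi/X}\,(1+O(X^{-1}))$. Hence the main term is
$$\frac{A\,\kappa^{1/4}}{\sqrt2\;\tilde n^{3/4}}\,e^{4\pi\sqrt{\kappa\tilde n}}\big(1+O(n^{-1/2})\big).$$

By \eqref{Abound}, the ratio of $|\mathcal{R}|$ to the main term is at most $n^{3/4}\exp(C_1m-2C_2\sqrt n/m^3)$, for positive constants $C_1,C_2$ depending only on $\g$. If $n\geq C_0m^8$ with $C_0$ large, then $C_2\sqrt n/m^3\geq C_1m$ and $\sqrt n/m^3\geq n^{1/8}$. The ratio is then at most $n^{3/4}\exp(-C_2n^{1/8})=O(n^{-1/2})$. Finally, $\sqrt{\tilde n}=\sqrt n+O(m/\sqrt n)$, so replacing $\tilde n$ by $n$ changes the main term by a factor $1+O(m/\sqrt n)$. \qed

\section{Embeddings of tensor products}

Let $\lambda+\mu=\lambda'+\mu'$, and let $\nu\in P_m$ satisfy $\lambda+\mu-\nu\in Q$. We write $\kappa,A$ and $\kappa',A'$ for the constants of Proposition \ref{asymp} attached to the two pairs. Since $c_k=\big(1-\frac{h}{k+h}\big)\dim\gb$ and $k+l=k'+l'=m$, we have
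\begin{equation}\label{kappa}
24(\kappa'-\kappa)=\frac{h(m+2h)(k'l'-kl)\dim\gb}{(k+h)(l+h)(k'+h)(l'+h)}.
\end{equation}
If $kl=k'l'$, then $\{k,l\}=\{k',l'\}$, and Proposition \ref{KP} gives
\begin{equation}\label{Aratio}
\frac{A'}{A}=\frac{D(\lambda')D(\mu')}{D(\lambda)D(\mu)}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Let $n\geq Cm^{10}$ with $C$ large. By Proposition \ref{asymp}, both multiplicities are positive, and
\begin{equation}\label{ratio}
\log\frac{N_{\lambda',\mu'}^{\nu,n}}{N_{\lambda,\mu}^{\nu,n}}=4\pi\big(\sqrt{\kappa'}-\sqrt\kappa\big)\sqrt n+\log\frac{A'}{A}+\frac14\log\frac{\kappa'}{\kappa}+O\Big(\frac m{\sqrt n}\Big).
\end{equation}
Condition \eqref{order} for $H=K$ says that $kl\leq k'l'$.

If $kl<k'l'$, then $\sqrt{\kappa'}-\sqrt\kappa\gg m^{-3}$ by \eqref{kappa}. The first term on the right of \eqref{ratio} is then $\gg\sqrt C\,m^2$, while the others are $O(\log m)$ by \eqref{Abound}.

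If $kl=k'l'$, then $\kappa=\kappa'$. We have $\log(A'/A)\geq c\,m^{-4}$ by \eqref{Aratio} and Theorem \ref{qdim}, while the error term is $O(C^{-1/2}m^{-4})$.

In both cases \eqref{ratio} is positive once $C$ is large enough in terms of $\g$. The summands of $L(\lambda)\otimes L(\mu)$ of depth less than $Cm^{10}$ form a module of finite length. The sum of the remaining ones embeds into $L(\lambda')\otimes L(\mu')$ by complete reducibility. \qed

\begin{example}{\upshape
For $\widehat{\mathfrak{sl}}_2$, take $(\lambda,\mu)=(2\Lambda_0,3\Lambda_1)$ and $(\lambda',\mu')=(\Lambda_0+\Lambda_1,\Lambda_0+2\Lambda_1)$. These pairs are related by $\sm$ but not by $\preceq$ \cite[proof of Proposition 3.12]{GoJe}. We have $D(\lambda)=D(\mu)=1$, $D(\lambda')=\sqrt2$ and $D(\mu')=(1+\sqrt5)/2$. By \eqref{ratio}, for each of the three possible $\nu$,
$$\lim_{n\to\infty}\frac{N_{\lambda',\mu'}^{\nu,n}}{N_{\lambda,\mu}^{\nu,n}}=\frac{1+\sqrt5}{\sqrt2}.$$}
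\end{example}

\subsection{Proof of Theorem \ref{shift}}
Here the constants may depend on the weights. By complete reducibility, the embedding with shift $s$ exists if and only if
\begin{equation}\label{shifted}
N_{\lambda,\mu}^{\nu,n}\leq N_{\lambda',\mu'}^{\nu,n+s}\qquad\mbox{for all }\nu\in P_m\mbox{ and }n\geq 0,
\end{equation}
where multiplicities of negative depth are zero. Clearly (2) implies (1).

Suppose that (3) fails, and take $\nu=\lambda+\mu$. For fixed $s$, Proposition \ref{asymp} gives the limit of $N_{\lambda',\mu'}^{\nu,n+s}/N_{\lambda,\mu}^{\nu,n}$ as $n\to\infty$. It is $0$ if $kl>k'l'$, by \eqref{kappa}. It is $A'/A<1$ if $kl=k'l'$, by \eqref{Aratio}. Thus \eqref{shifted} fails for every $s$, and (1) implies (3).

Now assume (3). Since $P_m$ is finite, it suffices to prove \eqref{shifted} for all large $s$ and one fixed $\nu$ with $\lambda+\mu-\nu\in Q$. Let $F(n)=2^{-1/2}A\kappa^{1/4}n^{-3/4}e^{4\pi\sqrt{\kappa n}}$. Either $\kappa'>\kappa$, or $\kappa'=\kappa$ and $A'\geq A$. By Proposition \ref{asymp}, there is a constant $C_3$ such that for all large $n$,
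$$N_{\lambda,\mu}^{\nu,n}\leq F(n)(1+C_3n^{-1/2}),\qquad N_{\lambda',\mu'}^{\nu,n}\geq G(n):=F(n)(1-C_3n^{-1/2}).$$
The function $G$ is eventually increasing, and it tends to infinity. Fix a positive integer $s_0$ with $\pi s_0\sqrt\kappa>C_3$. Since
$$F(n+s_0)/F(n)=1+2\pi s_0\sqrt{\kappa/n}+O(n^{-1}),$$
there exists $n_0$ such that
$$N_{\lambda,\mu}^{\nu,n}\leq G(n+s_0)\leq G(n+s)\leq N_{\lambda',\mu'}^{\nu,n+s}\qquad\mbox{for all }n\geq n_0\mbox{ and }s\geq s_0.$$
For each of the finitely many $n<n_0$, inequality \eqref{shifted} holds for all large $s$, because $G(n+s)\to\infty$. Hence (3) implies (2). \qed

\end{document}
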